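# A short spectral proof that generic volume-preserving automorphisms are chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arosio and Lárusson proved that chaos is generic among the volume-preserving automorphisms of a Stein manifold of dimension at least 2 that has the volume density property for an exact volume form. The main step of their proof analyses a torus action and the complex geometry of its orbits. We replace that analysis by the diagonalisation of one unitary operator and the identity $du\wedge d(uv)=u\,du\wedge dv$.

## 1. Introduction

Let $X$ be a connected Stein manifold of dimension $n\ge2$ with a holomorphic volume form $\omega$. Let $\mathcal G=\operatorname{Aut}_\omega(X)$ be the group of holomorphic automorphisms $f$ with $f^*\omega=\omega$. With the compact-open topology, $\mathcal G$ is a completely metrisable topological group.

A holomorphic vector field $v$ is *divergence-free* if the contraction $\iota_v\omega$ is closed, and *complete* if its flow exists for all complex time. The *volume density property* says that the complete divergence-free fields generate a dense Lie subalgebra of the Lie algebra of all divergence-free fields. An automorphism is *chaotic* if it has a dense forward orbit and its periodic points are dense.

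**Theorem** (Arosio–Lárusson [1, Theorem 1]). *If $(X,\omega)$ has the volume density property and $\omega$ is exact, then $\mathcal G$ contains a dense $G_\delta$ set of chaotic automorphisms.*

### Earlier proofs

The case $X=\mathbb C^n$ is due to Fornæss and Sibony [4], and [1] follows their approach. The difficulty is to show that the forward orbit of an open set cannot stay in a fixed compact set under all small perturbations of $f$. Assuming that it does, Sections 2 and 3 of [1] proceed as follows.

1. They exclude periodic points by a perturbation theorem for jets, proved with the orbit theorem and the Hermann–Nagano theorem.
2. They show that the closed group generated by $f$ on a bounded invariant open set is a compact Lie group acting real-analytically.
3. They show that its orbits are totally real, using envelopes of holomorphy, Heinzner's complexification theorem and the classification of abelian complex Lie groups.
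4. They find a holomorphically convex orbit, using peak points and Zorn's lemma. This also needs a Runge property, supplied in [2, footnote 3].
5. They bound the dimension of that orbit and approximate an invariant vector field near it by global divergence-free fields.
6. They obtain a contradiction from Cauchy's estimate in a perturbation parameter.

I know of no simpler proof in the literature. The paper [2] treats other cohomological hypotheses by the same method. The preprint [3] states the theorem without exactness. Its proof starts from the conclusions of the argument above and adds a theorem of Barrett, Bedford and Dadok, so it does not shorten the exact case. (Its last step asserts that the torus action on a Stein Reinhardt domain has a fixed point. A product of annuli has none, so that step appears to need a further argument. We neither use nor claim the non-exact case.)

### What is new

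The theorem is not new. The contribution is to replace all of steps 1–5 by the following proposition. For $f\in\mathcal G$ and a differential form $\beta$, put
$$A_N\beta=\frac1N\sum_{j=0}^{N-1}(f^j)^*\beta .$$

**Proposition 1.** *Suppose that $\omega$ is exact. Let $f\in\mathcal G$, and let $V\subset X$ be a nonempty open set such that $\bigcup_{j\ge0}f^j(V)$ is relatively compact. Then there are an exact holomorphic $(n-1)$-form $\beta$ on $X$ and a point $x\in V$ such that $(A_N\beta)(x)\not\to0$ as $N\to\infty$.*

The proof, in Section 3, uses only Cauchy's estimates, the spectral theorem for compact self-adjoint operators, and the standard fact (A) below. It needs no group action, no geometry of orbits, no Runge approximation and no separate treatment of periodic points. It does not use the volume density property.

Sections 4 and 5 deduce the theorem. Their ideas are due to Fornæss and Sibony [4], as adapted in [1] and [2, Lemma 2]. We give these arguments in full and assume no result of [1–4].

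## 2. Background

Embed $X$ as a closed submanifold of some $\mathbb C^D$, and use the Euclidean norm to measure distances, vectors and forms. We use three known facts.

**(A)** *If $\omega$ is exact, it is a finite sum of forms $dh_1\wedge\dots\wedge dh_n$ with $h_i\in\mathcal O(X)$.*

Indeed, holomorphic forms compute the de Rham cohomology of a Stein manifold [5, Chapter V], so $\omega=d\alpha$ with $\alpha$ holomorphic. The coordinate forms $dz_I$, $|I|=n-1$, generate the sheaf of holomorphic $(n-1)$-forms on $X$. By Cartan's Theorem B, $\alpha=\sum a_I\,dz_I$ with $a_I\in\mathcal O(X)$. Hence $\omega=\sum da_I\wedge dz_I$.

**(B)** *If $(X,\omega)$ has the volume density property, the forms $\iota_v\omega$ with $v$ complete and divergence-free span a dense subspace of the closed holomorphic $(n-1)$-forms.*

Indeed, let $v,w$ be complete and divergence-free, and let $\varphi_t$ be the flow of $v$. Then $\varphi_t^*w$ is also complete and divergence-free, and $[v,w]=\lim_{t\to0}(\varphi_t^*w-w)/t$. So the closed linear span of these fields is a Lie algebra, and therefore contains every divergence-free field. Finally, $v\mapsto\iota_v\omega$ is a linear homeomorphism from divergence-free fields onto closed holomorphic $(n-1)$-forms.

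**(C)** (Varolin [7, Theorem 2], for 1-jets.) *Suppose that $(X,\omega)$ has the volume density property. Let $L\subset X$ be compact and $\mathcal O(X)$-convex, let $F\subset L$ be finite, and let $a,b\in X\setminus L$. Let $\ell:T_aX\to T_bX$ be complex linear with $\ell^*\omega_b=\omega_a$. Then there is $h\in\mathcal G$, as close to the identity on $L$ as desired, such that*
$$h(a)=b,\qquad d_ah=\ell,\qquad h(y)=y\ \text{ and }\ d_yh=\mathrm{id}\ \text{ for all }y\in F.$$

We use (C) only in Section 5, at the step where [1] also uses it.

## 3. Proof of Proposition 1

The model is the map $(z,w)\mapsto(\lambda z,\lambda^{-1}w)$ of $\mathbb C^2$ with $|\lambda|=1$, which preserves the exact form $d(zw)$. In general, eigenfunctions of $f$ will play the role of the coordinates.

Put $\Omega=\bigcup_{j\ge0}f^j(V)$, and let $\mu$ be the $f$-invariant measure $|\omega\wedge\bar\omega|$. Since $f(\Omega)\subset\Omega$ and $\mu(f(\Omega))=\mu(\Omega)<\infty$, the set $\Omega\setminus f(\Omega)$ is null. Thus
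$$\int_\Omega\psi\circ f\,d\mu=\int_\Omega\psi\,d\mu\qquad\text{for all }\psi\in L^1(\Omega,\mu).\tag{1}$$

Let $H$ be the closure of $\mathcal O(X)|_\Omega$ in $L^2(\Omega,\mu)$. By the mean value inequality and Cauchy's estimates, $H$ consists of holomorphic functions on $\Omega$, and for each $x\in\Omega$ there is a constant $c_x$ with
$$|u(x)|+|d_xu|\le c_x\|u\|\qquad\text{for all }u\in H.\tag{2}$$
The operator $Tu=u\circ f$ is isometric by (1), and it maps $\mathcal O(X)|_\Omega$ onto itself. It is therefore a unitary operator on $H$.

**Lemma 2.** *$H$ has an orthonormal basis of eigenfunctions of $T$.*

*Proof.* Take any orthonormal basis $(e_i)$ of $H$ and form the Bergman function $k(x)=\sum_i|e_i(x)|^2$. This is the squared norm of the functional $u\mapsto u(x)$, so it is finite and independent of the basis. Since $(Te_i)$ is also an orthonormal basis, $k\circ f=k$. Since $1\in H$, we have $k\ge1/\mu(\Omega)$.

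Hence the formula
$$\langle Su,w\rangle=\int_\Omega \frac{u\bar w}{k}\,d\mu$$
defines a bounded, positive, injective operator $S$ on $H$. By (1) and the invariance of $k$, we have $T^*ST=S$, so $S$ commutes with $T$. Moreover $S$ is compact, because its trace is finite:
$$\sum_i\langle Se_i,e_i\rangle=\int_\Omega\frac kk\,d\mu=\mu(\Omega).$$
So $H$ is the orthogonal sum of the eigenspaces of $S$, and these are finite-dimensional. The unitary operator $T$ preserves each of them and can be diagonalised there. ∎

*Proof of Proposition 1.* For $u=(u_1,\dots,u_n)\in H^n$, define
$$\Phi(u)=du_1\wedge du_2\wedge\dots\wedge du_n,\qquad \Psi(u)=d(u_1u_2)\wedge du_3\wedge\dots\wedge du_n,$$
where $\Psi(u)=d(u_1u_2)$ if $n=2$. Both expressions are $n$-linear in $u$, and
$$du_1\wedge\Psi(u)=u_1\,\Phi(u).\tag{3}$$

Pulling back either form by $f^j$ replaces each $u_i$ by $T^ju_i$, which has the same norm. So by (2),
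$$|(A_N\Phi(u))(x)|+|(A_N\Psi(u))(x)|\le C_x\|u_1\|\cdots\|u_n\|,$$
with $C_x$ independent of $N$. Multilinearity and this uniform bound give the following principle, in which convergence is pointwise.

> $(*)$ Let $E\subset H$ span a dense subspace. If $A_N\Phi(u)\to0$ on $V$ for all $u\in E^n$, then the same holds for all $u\in H^n$. Likewise for $\Psi$.

Suppose that the proposition is false. For $u\in\mathcal O(X)^n$, the form $\Psi(u)$ is exact on $X$, so $A_N\Psi(u)\to0$ on $V$. By $(*)$,
$$A_N\Psi(u)\to0\ \text{ on }V\qquad\text{for all }u\in H^n.\tag{4}$$

Now let $u_1,\dots,u_n$ be eigenfunctions of $T$, and let $\lambda$ be the product of their eigenvalues. Then $|\lambda|=1$, and $f^*$ multiplies both $\Phi(u)$ and $\Psi(u)$ by $\lambda$.

* If $\lambda\neq1$, then $A_N\Phi(u)=\frac1N(1+\lambda+\dots+\lambda^{N-1})\Phi(u)\to0$.
* If $\lambda=1$, then $A_N\Psi(u)=\Psi(u)$, so $\Psi(u)=0$ on $V$ by (4). By (3), $u_1$ vanishes on the open set $\{x\in V:\Phi(u)(x)\ne0\}$. Then $du_1$ and $\Phi(u)$ vanish there too, so this set is empty. Thus $A_N\Phi(u)=\Phi(u)=0$ on $V$.

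In both cases $A_N\Phi(u)\to0$ on $V$. By Lemma 2 and $(*)$, this holds for all $u\in H^n$. By (A), it follows that $A_N\omega\to0$ on $V$. But $A_N\omega=\omega$, which has no zeros. This contradiction proves the proposition. ∎

## 4. Generic orbits are unbounded

From now on, assume the hypotheses of the theorem.

**Proposition 3.** *For every nonempty open set $V\subset X$ and every compact set $K\subset X$, the closed set*
$$\mathcal E(V,K)=\{f\in\mathcal G: f^j(V)\subset K\text{ for all }j\ge0\}$$
*has empty interior in $\mathcal G$.*

*Proof.* Suppose that $f$ is an interior point, and let $x\in V$. We show that $(A_N\beta)(x)\to0$ for every closed holomorphic $(n-1)$-form $\beta$ on $X$. This contradicts Proposition 1.

The maps $f^j:V\to K\subset\mathbb C^D$ are uniformly bounded, so $\sup_j\|d_xf^j\|<\infty$ by Cauchy's estimates. Hence $|(A_N\beta)(x)|\le C\max_K|\beta|$, with $C$ independent of $N$ and $\beta$. By (B), it therefore suffices to treat $\beta=\iota_v\omega$ with $v$ complete and divergence-free.

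Let $\varphi_t$ be the flow of $v$. For $t$ in some disc about $0\in\mathbb C$, we have $f\circ\varphi_t\in\mathcal E(V,K)$. The holomorphic maps $t\mapsto(f\circ\varphi_t)^N(x)$ all send this disc into $K$. By Cauchy's estimates, their derivatives $w_N$ at $t=0$ are bounded independently of $N$.

Put $x_j=f^j(x)$. The chain rule gives
$$w_N=\sum_{j=0}^{N-1}d_{x_j}f^{N-j}\big(v(x_j)\big)\in T_{x_N}X .$$
Since $f^{N-j}$ preserves $\omega$,
$$(d_xf^N)^*\big(\iota_{w_N}\omega_{x_N}\big)=\sum_{j=0}^{N-1}(d_xf^j)^*\big(\iota_{v(x_j)}\omega_{x_j}\big)=N\,(A_N\beta)(x).$$
The left side is bounded in $N$, because $d_xf^N$ and $w_N$ are bounded and $x_N\in K$. So $(A_N\beta)(x)\to0$. ∎

Fix a countable basis $\mathcal B$ of nonempty open subsets of $X$, and put $K_m=\{z\in X:|z|\le m\}$ for $m\in\mathbb N$. By Proposition 3 and Baire's theorem, the set
$$\mathcal R=\{f\in\mathcal G:\ f,f^{-1}\notin\mathcal E(V,K_m)\text{ for all }V\in\mathcal B,\ m\in\mathbb N\}$$
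is dense in $\mathcal G$.

Let $f\in\mathcal R$. For each $m$, the points whose forward orbit is not contained in $K_m$ form a dense open set, and the same holds for backward orbits. So *the points whose forward and backward orbits are both unbounded form a dense $G_\delta$ subset of $X$.*

## 5. Proof of the theorem

A cycle of $g\in\mathcal G$ of length $r$ is *hyperbolic* if the derivative of $g^r$ at a point of the cycle has no eigenvalue of modulus 1. For $U,V\in\mathcal B$, let $\mathcal C(U,V)$ be the set of $g\in\mathcal G$ having a hyperbolic cycle that meets both $U$ and $V$. Hyperbolic cycles persist under small perturbations, by the implicit function theorem, so $\mathcal C(U,V)$ is open.

To see that it is dense, let $f\in\mathcal R$ and let $K\subset X$ be compact. We approximate $f$ uniformly on $K$ by elements of $\mathcal C(U,V)$.

Choose $p\in U$ and $q\in V$ whose forward and backward orbits are unbounded. Since an orbit is countable, hence meagre, we can take $p$ and $q$ on different orbits. Let $L=K_m$, with $m$ so large that $f(K)\cup\{p,q\}$ lies in the interior of $L$. The set $L$ is $\mathcal O(X)$-convex, and it remains so when a point is added.

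Let $p^+$ and $p^-$ be the first points outside $L$ on the forward and backward orbits of $p$. Let $P\subset L$ be the finite orbit segment strictly between $p^-$ and $p^+$, so $p\in P$. Define $q^\pm$ and $Q$ in the same way. The four points $p^\pm,q^\pm$ are distinct, because the two orbits are disjoint and not periodic.

Apply (C) with the compact set $L\cup\{q^+\}$ to get $h_1\in\mathcal G$ that is close to the identity on $L$, fixes $P\cup Q\cup\{q^+\}$ pointwise, and sends $p^+$ to $q^-$. Under $g_1=h_1\circ f$, the orbit of $p^-$ runs through
$$p^-,\quad P,\quad q^-,\quad Q,\quad q^+$$
in this order. It reaches $q^+$ after $r=|P|+|Q|+2$ steps.

Let $\Delta$ be a linear automorphism of $T_{p^-}X$ with eigenvalues $2,\dots,2,2^{1-n}$, so $\det\Delta=1$. Apply (C) with the compact set $L\cup\{q^-\}$ to get $h_2\in\mathcal G$ that is close to the identity on $L$, agrees with the identity to first order on $P\cup\{q^-\}\cup Q$, and satisfies
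$$h_2(q^+)=p^-,\qquad d_{q^+}h_2=\Delta\circ(d_{p^-}g_1^r)^{-1}.$$
Then $g=h_2\circ h_1\circ f$ has the cycle $p^-,P,q^-,Q$, which contains $p$ and $q$, and $d_{p^-}g^r=\Delta$. Hence $g\in\mathcal C(U,V)$. Since $f(K)$ lies in the interior of $L$, we can make $g$ as close to $f$ on $K$ as we wish. So $\mathcal C(U,V)$ is dense.

By Baire's theorem, $\bigcap_{U,V\in\mathcal B}\mathcal C(U,V)$ is a dense $G_\delta$ subset of $\mathcal G$. Every $g$ in it is chaotic, as in Touhey's criterion [6]. Indeed, its periodic points are dense. For each $V\in\mathcal B$, the open set $\bigcup_{j\ge0}g^{-j}(V)$ meets every $U\in\mathcal B$ and is therefore dense. By Baire's theorem in $X$, these countably many open sets have a common point, and the forward orbit of that point is dense. ∎

## References

[1] L. Arosio and F. Lárusson, *Chaotic holomorphic automorphisms of Stein manifolds with the volume density property*, J. Geom. Anal. **29** (2019), 1744–1762. arXiv:1805.02086.

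[2] L. Arosio and F. Lárusson, *Generic aspects of holomorphic dynamics on highly flexible complex manifolds*, Ann. Mat. Pura Appl. **199** (2020), 1697–1711. arXiv:1910.01418.

[3] L. Arosio and F. Lárusson, *Generic conservative dynamics on Stein manifolds with the volume density property*, arXiv:2507.23133, version dated 29 July 2025.

[4] J. E. Fornæss and N. Sibony, *The closing lemma for holomorphic maps*, Ergodic Theory Dynam. Systems **17** (1997), 821–837.

[5] H. Grauert and R. Remmert, *Theory of Stein Spaces*, Grundlehren der mathematischen Wissenschaften 236, Springer, 1979.

[6] P. Touhey, *Yet another definition of chaos*, Amer. Math. Monthly **104** (1997), 411–414.

[7] D. Varolin, *The density property for complex manifolds and geometric structures II*, Internat. J. Math. **11** (2000), 837–847.
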